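\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{The size of basis exchanges and a conjecture of Laso\'n}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Laso\'n's common basis conjecture for three or more bases, which is exactly the range in which it holds. We also show that White's conjecture on symmetric exchanges cannot be repaired by allowing exchanges of bounded size: the size needed grows linearly with the rank.
\end{abstract}

\maketitle

Larson \cite{Larson} disproved White's conjecture that two sequences of bases with the same multiset union are connected by symmetric exchanges. This leaves the problem of deciding how local the exchange properties of a matroid can be. We study two ways of measuring this: by the number of elements which must move at once, and by the number of bases which must change.

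The first number is unbounded. For pairs of bases in rank $r$, exchanges of about $r/6$ elements may be needed, and exchanges of about $r/3$ elements always suffice (Theorem~\ref{thm:size}). The second number does not depend on the rank. If two unions of $k$ bases differ in $d$ elements, then they can be decomposed so as to share all but $2d$ of their bases (Theorem~\ref{thm:common}). The case $d=1$ proves a conjecture of Laso\'n for every $k\ge 3$.

These results fall short of the main remaining problem, White's conjecture that the toric ideal of every matroid is generated by quadrics, which we neither prove nor disprove. No computer calculation is used.

We write $X+a$ and $X-a$ for $X\cup\{a\}$ and $X\setminus\{a\}$, and $C(a,B)$ for the fundamental circuit of $a$ with respect to a basis $B$. We use two standard facts. First, the unions of $k$ independent sets of a matroid are the independent sets of a matroid, its $k$-fold union; see \cite{Oxley}. The second is the \emph{multiple exchange property} of Brylawski, Greene and Woodall \cite{Brylawski,Greene,Woodall}: if $B$ and $B'$ are disjoint bases and $X\subseteq B$, then there is $Y\subseteq B'$ such that $(B\setminus X)\cup Y$ and $(B'\setminus Y)\cup X$ are both bases.

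\section{Exchanges of bounded size}\label{sec:size}

Two ordered pairs of bases $(B_1,B_2)$ and $(B_1',B_2')$ of a matroid $\mathrm M$ are \emph{compatible} if they have the same multiset union. Their \emph{distance} is then $|B_1\setminus B_1'|$. An \emph{$m$-exchange} replaces a pair by a compatible pair at distance at most $m$. Thus a nontrivial $1$-exchange is a symmetric exchange. For two bases, the strongest conjecture of White reads as follows.

\begin{conjecture}[\cite{White}]\label{conj:white}
Any two compatible pairs of bases are connected by a sequence of $1$-exchanges.
\end{conjecture}

Conjecture~\ref{conj:white} holds for graphic matroids \cite{FRS}, split matroids \cite{BS} and regular matroids \cite{BMS}. Larson's counterexample is binary of rank $9$, and it remains a counterexample when the pairs are unordered. Larson also reported an unverified computation showing that there is no counterexample to the unordered version in rank $5$ or $6$. Ercan subsequently gave a computer-assisted proof of Conjecture~\ref{conj:white} in rank at most $8$ \cite[Theorem 13.2]{Ercan}.

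The failure in Larson's matroid is very small: a single additional quadric, together with the symmetric exchange binomials, generates its toric ideal \cite[Theorem C]{Ercan}. One might therefore hope that Conjecture~\ref{conj:white} becomes true when $1$ is replaced by a larger constant. Let $w(r)$ be the least $m\ge1$ such that, in every matroid of rank $r$, any two compatible pairs are connected by $m$-exchanges. The following family shows that $w(r)$ is unbounded. For $n=3$ it is Larson's matroid, and the six-element block is his.

\begin{example}\label{ex:ring}
Let $n\ge3$, and let $V$ be the vector space over $\mathbb F_2$ with basis $\{t_i,u_i,v_i : i\in\mathbb Z/n\mathbb Z\}$. Let the \emph{block} $U_i$ be the union of the three \emph{legs}
\[
\{u_i,\ u_i+t_i\},\qquad \{v_i,\ v_i+t_i\},\qquad \{u_i+v_i+t_{i+1},\ u_i+v_i+t_{i+1}+t_i\}.
\]
Let $\mathrm M_n$ be the matroid of the $6n$ vectors in $U_1\cup\dots\cup U_n$. It has rank $3n$.
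\end{example}

\begin{theorem}\label{thm:size}
For every $r\ge4$,
\[
\left\lfloor \frac{r+3}{6}\right\rfloor\le w(r)\le\left\lfloor \frac{r-1}{3}\right\rfloor .
\]
The lower bound holds even for unordered pairs of bases of binary matroids.
\end{theorem}

In particular $w(9)=2$, and Conjecture~\ref{conj:white} has a computer-free proof in rank at most $6$.

\begin{proof}[Proof of the lower bound]
Let $B$ be a basis of $\mathrm M_n$ whose complement $B^c$ is a basis. Looking at the coordinates $u_i$ and $v_i$, we see that each of $B$ and $B^c$ meets at least two legs of $U_i$. Call $U_i$ \emph{closed} if $B$ and $B^c$ each contain one of its legs. In that case, both $B\cap U_i$ and $B^c\cap U_i$ span $t_i$.

Suppose that $U_i$ is not closed. We claim that $B\cap U_i$ or $B^c\cap U_i$ spans $t_{i+1}$. If one of these sets contains a leg, then the other two legs are split, so that set spans all of $U_i$, and hence $t_{i+1}$. Otherwise all three legs are split. The sums of the two sets then lie in $\{t_{i+1},t_{i+1}+t_i\}$ and differ by $3t_i=t_i$, so one of the sums is $t_{i+1}$.

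Disjoint subsets of a basis cannot span the same nonzero vector. So if $U_i$ is not closed, then $U_{i+1}$ is not closed. It follows that either every block is closed or none is.

Both cases occur. For the first, take $B\cap U_i=\{u_i,u_i+t_i,v_i\}$ for all $i$. For the second, split every leg, in such a way that the sum of $B\cap U_i$ is $t_{i+1}+\epsilon_it_i$ with the $\epsilon_i\in\mathbb F_2$ not all equal. Then $B$ and $B^c$ have determinants $1+\prod_i\epsilon_i$ and $1+\prod_i(1+\epsilon_i)$, and both are nonzero.

Each of the two cases is preserved by interchanging $B$ and $B^c$. If $B$ falls under the first and $B'$ under the second, then they differ on every block, so $|B\setminus B'|\ge n/2$. Thus, for $m\ge2$, the complementary pairs of $\mathrm M_{2m-1}$ are not connected by $(m-1)$-exchanges. This matroid has rank $6m-3$, and adding coloops gives the bound in every rank.
\end{proof}

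\begin{proof}[Proof of the upper bound]
Let $m=w(r)$. We may assume that $m\ge2$, and we must show that $r\ge3m+1$. Call two pairs \emph{equivalent} if they are connected by $(m-1)$-exchanges. By the definition of $m$, some matroid $\mathrm M$ of rank $r$ has two inequivalent compatible pairs $(B_1,B_2)$ and $(B_1',B_2')$ at distance exactly $m$. Contracting $B_1\cap B_2$ and deleting the unused elements does not increase the rank, so we may assume that both pairs partition the ground set.

Put $A=B_1\cap B_1'$, $C=B_2\cap B_2'$ and $S=B_1\cup B_1'$, so that $|A|=|C|=r-m$. Consider the matroids $\mathrm P=\mathrm M/C$ and $\mathrm Q=(\mathrm M|S)^*$, both of rank $m$ on $S$. A set $R$ is a common basis of $\mathrm P$ and $\mathrm Q$ exactly when $(S\setminus R,\,C\cup R)$ is a pair of bases of $\mathrm M$, and we call common bases equivalent when these pairs are. Note that
\begin{equation}\label{eq:meet}
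\text{two common bases which intersect are equivalent.}
\end{equation}

We first claim that if $R$ and $R'$ are inequivalent common bases, then each element of either is parallel in $\mathrm Q$ to an element of the other. By \eqref{eq:meet} they are disjoint. For $a\in R$ and $b\in R'$, draw an arc $b\to a$ if $a\in C_{\mathrm P}(b,R)$, and an arc $a\to b$ if $a\in C_{\mathrm Q}(b,R)$. As $R'$ is a common basis, every vertex has an outgoing arc. Let $Z$ be the vertex set of a shortest directed cycle. The cycle has no chords. So, in each of the two matroids, the fundamental circuit of any $b\in Z\cap R'$ contains exactly one element of $Z\cap R$, and these elements are distinct. Hence $R\mathbin\triangle Z$ is a common basis. It meets $R'$, so by \eqref{eq:meet} it does not meet $R$. Therefore $Z=R\cup R'$, all of the fundamental circuits have size two, and the claim follows.

Now take $R=B_1'\setminus B_1$ and $R'=B_1\setminus B_1'$. For $a\in R$, the exchange property for $C\cup R$ and $S\setminus R$ gives an element $g(a)\in S\setminus R$ such that $R-a+g(a)$ is a common basis. Since $m\ge2$, this common basis is equivalent to $R$, and so it is not equivalent to $R'$. By \eqref{eq:meet}, $g(a)\in A$. By the claim, $g(a)$ is parallel in $\mathrm Q$ to an element of $R'$, and hence to an element of $R$. That element must be $a$, because $R-a+g(a)$ is independent. So $g\colon R\to A$ is injective.

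In the same way we obtain an injection $g'\colon R'\to A$, with $g'(b)$ parallel to $b$ in $\mathrm Q$. The common bases $R-a+g(a)$ and $R'-b+g'(b)$ are inequivalent, so $g(a)\ne g'(b)$ by \eqref{eq:meet}. Thus $r-m=|A|\ge2m$.

Suppose that equality holds. Then $\mathrm Q$ consists of $m$ parallel classes of size four. So $\mathrm M|S$ is a direct sum of $m$ circuits of size four, each containing one element of $R$ and one element of $R'$. This conclusion applies to any two inequivalent complementary pairs at distance $m$, and it also applies with the roles of the first and second bases interchanged. Therefore $\mathrm M|(C\cup R\cup R')$ is a direct sum of four-element circuits $D_1,\dots,D_m$, each containing one element of $R$ and one element of $R'$, and the same description holds with $R-a+g(a)$ in place of $R$.

If $a\in R\cap D_i$, this replacement leaves the circuits $D_j$ with $j\ne i$ unchanged, so $D_i-a+g(a)$ is a circuit. Hence $g(a)\in\cl(D_i)$. Similarly, $g'(b)\in\cl(D_i)$ for $b\in R'\cap D_i$. The $m$ flats $\cl(D_i)$ have rank $3$ and cover a matroid of rank $3m$, so $\mathrm M$ is their direct sum.

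Choose $a\in R$ and $b\in R'$ which are parallel in $\mathrm Q$. They lie in a common circuit of $\mathrm M$, hence in the same $D_i$, so they are also parallel in $\mathrm P$. Then $R-a+b$ is a common basis meeting both $R$ and $R'$, which contradicts \eqref{eq:meet}.
\end{proof}

\subsection*{How Example~\ref{ex:ring} was found}
Larson separates the pairs of bases of $\mathrm M_3$ by counting split legs and checking that the value $5$ does not occur. The example came from looking for a local reason for this gap. The reason is that a block which is not closed prevents the next block from being closed, and this works for a cycle of any length.

We have not determined the asymptotic constant in Theorem~\ref{thm:size}. By Ercan's result in rank at most $8$ and the upper bound in rank $9$, the lower bound is exact for $r\le9$.

\section{Laso\'n's conjecture}\label{sec:common}

In his work on White's conjecture in fixed rank, Laso\'n proposed the following statement as a step toward the general case.

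\begin{conjecture}[\cite{Lason}]\label{conj:lason}
Let $k\ge2$, and let $\mathrm M$ be a matroid of rank $r$ on a set $D$ of size $kr+1$. Suppose that $x,y\in D$ and that each of $D-x$ and $D-y$ can be partitioned into $k$ bases. Then the two partitions can be chosen to have a basis in common.
\end{conjecture}

Ercan proved Conjecture~\ref{conj:lason} when $3k\ge2r$, and when $k\ge5$ and $3k\ge2r-2$ \cite[Theorem 12.1]{Ercan}. He also gave bounds on the number of common bases when several elements are changed, under a hypothesis that the matroid is split \cite[Theorem 11.9]{Ercan}. On the other hand, he showed that the case $k=2$ fails for binary matroids of every rank at least $4$ \cite[Theorem 14.1]{Ercan}. This failure can be seen in a single block of Example~\ref{ex:ring}.

\begin{example}\label{ex:block}
Let $D$ consist of the block $U_1$, the vector $y=t_1$, and two copies $x,x'$ of $t_2$. This is a matroid of rank $4$. By the proof of Theorem~\ref{thm:size}, the partitions of $D-y$ into two bases are those in which $U_1$ is closed, the third leg is split, and $x$ is separated from $x'$. We can partition $D-x$ by splitting every leg, adding $y$ to the part whose sum is $t_2$, and adding $x'$ to the other part. A common basis would contain $x'$ and would make $U_1$ closed. Its complement in $D-x$ would then contain $t_1$ and a whole leg, and so would be dependent.
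\end{example}

We show that a third basis removes every obstruction, regardless of the rank. More generally, each changed element costs at most two bases.

\begin{theorem}\label{thm:common}
Let $E$ and $E'$ be multisets, each of which is the multiset union of $k$ bases of a matroid $\mathrm M$, and let $d=|E\setminus E'|$. Then there are decompositions $(A_1,\dots,A_k)$ of $E$ and $(A_1',\dots,A_k')$ of $E'$ into bases such that $A_i=A_i'$ for all but at most $2d$ values of $i$.

In particular, Conjecture~\ref{conj:lason} holds for every $k\ge3$, with $k-2$ common bases.
\end{theorem}

The order of magnitude is correct, since in rank $1$ at least $d$ bases must change. Example~\ref{ex:block} shows that the factor $2$ cannot be lowered when $d=1$.

The proof begins with a shortest augmenting path, as in Edmonds' matroid partition algorithm \cite{Edmonds}. Such a path may visit all $k$ bases. Whenever it is about to disturb a third basis, we use a multiple exchange to transfer to that basis all of the changes accumulated in one of the other two. The following lemma allows some bases to be set aside, so that it can be iterated.

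\begin{lemma}\label{lem:path}
Let $x$ and $y$ be distinct elements of a set $D$ in a matroid. Let $(B_1,\dots,B_k)$ be a partition of $D-x$ into bases, and suppose that $D-y$ can also be partitioned into $k$ bases. Then, for any $S\subseteq\{1,\dots,k\}$, there are partitions $(P_1,\dots,P_k)$ of $D-x$ and $(Q_1,\dots,Q_k)$ of $D-y$ into bases such that $P_i=B_i$ for all $i\in S$, and $P_i=Q_i$ for all but at most two $i\notin S$.
\end{lemma}

\begin{proof}
Form a directed graph on $D$ with an arc $a\to b$ whenever, for some $i$, we have $a\notin B_i$ and $b\in C(a,B_i)-a$. Let $R_t$ be the set of elements at distance at most $t$ from $x$, with $R_t=\emptyset$ for $t<0$. By construction,
\begin{equation}\label{eq:span}
R_{t-1}\subseteq\cl(B_i\cap R_t)\qquad\text{for all $i$ and $t$.}
\end{equation}
If $R$ is the set of all elements reachable from $x$, then every $B_i\cap R$ spans $R$, so $|R|=k\operatorname{rk}(R)+1$. Such a set cannot be contained in $D-y$. So $y$ is reachable, and we fix a shortest path $x=x_0\to x_1\to\dots\to x_L=y$. Thus $x_t\in R_t\setminus R_{t-1}$.

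Say that a basis $P$ is \emph{$t$-close to $B_i$} if
\[
B_i\setminus R_t\ \subseteq\ P\ \subseteq\ B_i\cup R_{t-1}.
\]
A $t$-close basis is also $(t+1)$-close. If $P$ is $t$-close to $B_i$, then
\begin{equation}\label{eq:close}
P\setminus R_t=B_i\setminus R_t\qquad\text{and}\qquad \cl(P\cap R_t)=\cl(B_i\cap R_t).
\end{equation}
The first equality is immediate. It shows that $P\cap R_t$ and $B_i\cap R_t$ have the same size, and the second then follows from \eqref{eq:span}.

For $t=0,\dots,L$, we construct partitions $(P_i)$ of $D-x$ and $(Q_i)$ of $D-x_t$ into bases, and a set $W$ of at most two indices outside $S$, with the following properties.
\begin{enumerate}[(a)]
\item We have $P_i=B_i$ for $i\in S$, and $P_i=Q_i$ for $i\notin S\cup W$.
\item For every $i$, both $P_i$ and $Q_i$ are $t$-close to $B_i$.
\item If $i\in W$ and $x_t\notin B_i$, then $P_i$ and $Q_i$ are $(t-1)$-close to $B_i$.
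\end{enumerate}
For $t=L$, property (a) is the lemma. For $t=0$, take $P_i=Q_i=B_i$ and $W=\emptyset$.

Suppose that the construction has been carried out for some $t<L$, and let $j$ be the index with $x_{t+1}\in B_j$. We first make room for $j$ in $W$. This is needed only if $j\notin S\cup W$ and $|W|=2$. In that case choose $i\in W$ with $x_t\notin B_i$, and put
\[
X=P_i\cap R_{t-1},\qquad X'=Q_i\cap R_{t-1}.
\]
By (c) and \eqref{eq:close}, we have $P_i\setminus X=Q_i\setminus X'$ and $\cl(X)=\cl(X')$. By (a), $P_j=Q_j$. The multiple exchange property gives $Y\subseteq P_j$ such that $(P_i\setminus X)\cup Y$ and $(P_j\setminus Y)\cup X$ are bases. Since $X$ and $X'$ are bases of the same flat, $(P_j\setminus Y)\cup X'$ is a basis as well. So we obtain new partitions of $D-x$ and $D-x_t$ by making the replacements
\[
P_i,\,Q_i\ \longmapsto\ (P_i\setminus X)\cup Y,\qquad
P_j\ \longmapsto\ (P_j\setminus Y)\cup X,\qquad
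Q_j\ \longmapsto\ (P_j\setminus Y)\cup X'.
\]

We check that $Y\subseteq R_t$. Before the replacement, $X\subseteq R_{t-1}\subseteq\cl(P_j\cap R_t)$ by \eqref{eq:span}, \eqref{eq:close} and (b). If $Y$ contained an element $z\notin R_t$, then $(P_j\setminus Y)\cup X$ would lie in the hyperplane $\cl(P_j-z)$, which is impossible. It follows that the new $P_j$ and $Q_j$ are still $t$-close to $B_j$. The new $P_i$ and $Q_i$ are equal, and they are $(t+1)$-close to $B_i$. We remove $i$ from $W$.

In all cases, we can now add $j$ to $W$ if $j\notin S$, and still have $|W|\le2$. Because $Q_j$ is $t$-close to $B_j$, it contains $x_{t+1}$. By \eqref{eq:span}, the hyperplane $H=\cl(B_j-x_{t+1})$ contains $R_{t-1}$, so $Q_j-x_{t+1}$ is a basis of $H$. As $x_t\to x_{t+1}$ is an arc, $x_t\notin H$. Hence $Q_j-x_{t+1}+x_t$ is a basis, and it is $(t+1)$-close to $B_j$. Using it in place of $Q_j$ gives a partition of $D-x_{t+1}$.

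Properties (a) and (b) now hold for $t+1$. The bases with an index in $W-j$ were not altered in this step, so they are $t$-close, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
After replacing repeated elements by parallel copies, we may assume that $E$ and $E'$ are sets with $|E\setminus E'|=d$. Both are bases of the $k$-fold union of $\mathrm M$. So there are bases $E=E_0,E_1,\dots,E_d=E'$ of this union, each obtained from the previous one by replacing one element.

We show by induction on $h$ that there are partitions $(A_i)$ of $E_0$ and $(B_i)$ of $E_h$ into bases which agree outside a set $S$ of at most $2h$ indices. This is clear for $h=0$. Given such partitions, write $E_{h+1}=E_h+x-y$, and apply Lemma~\ref{lem:path} to $D=E_h+x$, the partition $(B_i)$ and the set $S$. Since $P_i=B_i$ for $i\in S$, we have
\[
\bigcup_{i\notin S}P_i=\bigcup_{i\notin S}B_i=\bigcup_{i\notin S}A_i.
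\]
Replacing $A_i$ by $P_i$ for every $i\notin S$ therefore gives another partition of $E_0$. It agrees with the partition $(Q_i)$ of $E_{h+1}$ outside $S$ and at most two further indices.
\end{proof}

\subsection*{What remains open}
The proof changes the decomposition of $E$ only by multiple exchanges between two bases. So the decomposition in Theorem~\ref{thm:common} can be reached from any prescribed decomposition of $E$ by quadratic moves. The argument depends on the path being a shortest one, and we have not been able to adapt it to the exchange cycles which relate two decompositions of the same multiset into three bases.

We also do not know whether symmetric exchanges connect any two sequences of at least three bases with the same multiset union. For Larson's matroid they do \cite[Theorem C]{Ercan}.

\begin{thebibliography}{BMS23}

\bibitem[BMS23]{BMS}
K.~B\'erczi, B.~M\'atrav\"olgyi and T.~Schwarcz,
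\emph{Reconfiguration of basis pairs in regular matroids}, arXiv:2311.07130.

\bibitem[BS24]{BS}
K.~B\'erczi and T.~Schwarcz,
\emph{Exchange distance of basis pairs in split matroids},
SIAM J. Discrete Math. \textbf{38} (2024), 132--147.

\bibitem[Bry73]{Brylawski}
T.~Brylawski,
\emph{Some properties of basic families of subsets},
Discrete Math. \textbf{6} (1973), 333--341.

\bibitem[Edm65]{Edmonds}
J.~Edmonds,
\emph{Minimum partition of a matroid into independent subsets},
J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 67--72.

\bibitem[Erc26]{Ercan}
E.~Ercan,
\emph{White's conjecture, exchange defects and sharp Gr\"obner bounds for matroids}, arXiv:2612.02473.

\bibitem[FRS85]{FRS}
M.~Farber, B.~Richter and H.~Shank,
\emph{Edge-disjoint spanning trees: a connectedness theorem},
J. Graph Theory \textbf{9} (1985), 319--324.

\bibitem[Gre73]{Greene}
C.~Greene,
\emph{A multiple exchange property for bases},
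Proc. Amer. Math. Soc. \textbf{39} (1973), 45--50.

\bibitem[Lar26]{Larson}
M.~Larson,
\emph{Counterexamples to two conjectures about matroids}, arXiv:2607.02208.

\bibitem[Las21]{Lason}
M.~Laso\'n,
\emph{On the toric ideals of matroids of a fixed rank},
Selecta Math. (N.S.) \textbf{27} (2021), article 18.

\bibitem[Oxl11]{Oxley}
J.~Oxley,
\emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[Whi80]{White}
N.~White,
\emph{A unique exchange property for bases},
Linear Algebra Appl. \textbf{31} (1980), 81--91.

\bibitem[Woo74]{Woodall}
D.~R.~Woodall,
\emph{An exchange theorem for bases of matroids},
J. Combin. Theory Ser. B \textbf{16} (1974), 227--228.

\end{thebibliography}

\end{document}
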